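\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\la}{\mathrm{la}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Linear Arboricity Conjecture Holds for Graphs of Large Constant Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the linear arboricity problem we are given a graph and wish to partition its edges into as few linear forests as possible. Akiyama, Exoo and Harary conjectured in 1980 that $\lceil(\Delta+1)/2\rceil$ forests suffice for every graph of maximum degree $\Delta$. We prove this conjecture for all graphs of girth at least $g_0$, where $g_0$ is an absolute constant. We also prove its directed version when the underlying graph has girth at least $g_0$. The proof eliminates short cycles from cycle covers by admitting \emph{half-edges}, a relaxation developed for the maximum asymmetric traveling salesman problem, and then lengthens the remaining cycles by a random recoloring.

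Earlier results of this kind, starting with that of Alon [Israel J.\ Math.\ 1988], require the girth to grow linearly with $\Delta$.
\end{abstract}

\section{Introduction}

A \emph{linear forest} is a collection of vertex-disjoint paths. The \emph{linear arboricity} $\la(G)$ of a graph $G$ is the least number of linear forests into which its edges can be partitioned. The linear arboricity conjecture \cite{AEH} states that $\la(G)\le\lceil(\Delta+1)/2\rceil$ for every simple graph of maximum degree $\Delta$. Counting edges shows that a regular graph cannot do with fewer forests. The best general upper bounds are $\Delta/2+O(\sqrt{\Delta}\log^4\Delta)$, due to Lang and Postle \cite{LP}, and $\Delta/2+O(\log n)$ for $n$-vertex graphs, due to Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDG}.

The obstacle to the exact bound is short cycles. Alon \cite{Alon} proved the conjecture for even $\Delta$ and girth at least $50\Delta$, and for regular graphs of odd degree that have a perfect matching and girth at least $100\Delta$. For even $\Delta$, girth $\Delta$ is now known to suffice \cite{Mishra,AMR}. We remove the dependence on $\Delta$ altogether.

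\begin{theorem}\label{thm:und}
There is an absolute constant $g_0$ such that every graph $G$ of maximum degree $\Delta$ and girth at least $g_0$ satisfies $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{theorem}

For a digraph $D$, let $\Delta(D)$ be the largest indegree or outdegree of a vertex. Nakayama and P\'eroche \cite{NP} conjectured that the arcs of $D$ can be partitioned into $\Delta(D)+1$ collections of vertex-disjoint directed paths.

\begin{theorem}\label{thm:dir}
If the underlying graph of a digraph $D$ has girth at least $g_0$, then the arcs of $D$ can be partitioned into one matching and $\Delta(D)$ collections of vertex-disjoint directed paths.
\end{theorem}

The constant $g_0$ that we obtain is very large. The conjecture remains open for graphs of smaller girth.

Our starting point is Alon's argument. A $k$-regular digraph is a union of $k$ cycle covers. If all their cycles are much longer than $k$, then some matching contains an arc of each of them, and this matching serves as the last forest. Girth linear in $k$ makes every choice of cycle covers work. With constant girth we have to construct the cycle covers so that they have no, or very few, short cycles.

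\medskip\noindent
{\bf Excluding short cycles by means of half-edges.}
A similar difficulty arises in the maximum asymmetric traveling salesman problem. There, Paluch \cite{Pal}, building on Paluch, Elbassioni and van Zuylen \cite{PEZ}, allows a cycle cover to contain only the tail half or only the head half of certain arcs. Prescribed short cycles can be excluded from such a \emph{relaxed} cover by a matching computation, and the result is then colored with paths. We carry this idea over to decompositions. We give the vertices random labels modulo a prime $T$, as in \cite{AS}, and ask for covers in which every arc changes the label by the same nonzero amount. Such covers have no cycle shorter than $T$. In general they do not exist, but we show that relaxed ones do, and that the arcs which must be split into halves form a sparse matching. These arcs go to the last forest.

\medskip\noindent
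{\bf Lengthening the cycles.}
The prime $T$ has to be smaller than $k$, so the cycles are still too short. We therefore split some more arcs and randomly interchange pairs of covers along alternating paths that end in half-edges. This is done between a constant number of consecutive labels only. A walk along one cover then behaves like a random walk in a tree, and so it usually winds around the labels many times before it closes. The relaxed covers use all but a small fraction of the arcs, and we repeat the construction on the rest.

\medskip\noindent
{\bf Previous and related results.}
Asymptotic forms of the conjecture were proved in \cite{Alon}, \cite{AS}, \cite{FFJ}, \cite{LP} and \cite{CDG}. The exact bound is known for $\Delta\le6$, for $\Delta\in\{8,10\}$ and for planar graphs (see the references in \cite{CDG}), and for random graphs \cite{DK}. The directed conjecture fails for the complete digraphs on three and five vertices \cite{HLBS}. It holds when all directed cycles have length at least $8e\Delta(D)$ \cite{AS}, a condition incomparable with ours.

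Several of our ingredients have earlier relatives. Ferber, Fox and Jain \cite{FFJ} also assemble linear forests from matchings between the classes of a random vertex partition. Our recoloring is a randomized relative of edge coloring by Euler partitions \cite{Gabow}, and cutting long alternating paths to keep such a procedure local is standard in distributed degree splitting \cite{GHK}. The reversibility of non-backtracking walks is used as in \cite{AHL}. Passing repeatedly to a sparser random-like remainder is familiar from Hamilton decompositions \cite{KKO}.

\section{Outline of the construction}\label{sec:outline}

All graphs are finite. In a digraph, girth, distance and paths refer to the underlying undirected multigraph, unless a path is called directed. A \emph{proper $k$-coloring} of a digraph assigns one of $k$ colors to each arc so that arcs with a common tail or a common head get different colors. By K\"onig's theorem, every digraph $D$ has a proper $\Delta(D)$-coloring. Each color class consists of vertex-disjoint directed paths and cycles. A \emph{path-$k$-coloring} is a proper $k$-coloring with no monochromatic cycle. The \emph{load} of a vertex $v$ is the sum of $1/|C|$ over the monochromatic cycles $C$ through $v$.

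To handle odd $\Delta$, we assume that the vertices of $D$ are partitioned into \emph{blocks} of size one or two, and that no arc has both ends in one block.

\begin{definition}
Let $U$ be a union of blocks. An arc is \emph{$U$-free} if it has no end in $U$. A set of arcs is \emph{$U$-admissible} if all its arcs are $U$-free and no two of them meet the same block.
\end{definition}

\begin{theorem}\label{thm:main}
Let $D$ be a digraph of girth at least $g_0$ with $\Delta(D)\le k$. Let $U$ be a union of blocks whose vertices are at pairwise distance at least $5$. Then there is a $U$-admissible set $\Gamma$ such that $D-\Gamma$ has a path-$k$-coloring.
\end{theorem}

Theorem~\ref{thm:dir} is the case of singleton blocks and $U=\emptyset$. For Theorem~\ref{thm:und} we need the following lemma, proved in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:odd}
A graph $G$ of maximum degree $\Delta\ge2$ and girth at least $40$ has a subgraph $M$ that covers all vertices of degree $\Delta$, whose components are paths with one or two edges, and whose two-edge components are at pairwise distance at least $5$ in $G$.
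\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:und}]
A graph of maximum degree at most $2k$ has an orientation $D$ with $\Delta(D)\le k$. So for $\Delta=2k$ the claim follows from Theorem~\ref{thm:dir}. The case $\Delta=1$ is trivial.

For $\Delta=2k+1\ge3$, take $M$ from Lemma~\ref{lem:odd} and let $D$ be such an orientation of $G-E(M)$. The blocks are the one-edge components of $M$ and, as singletons, all other vertices. Let $U$ consist of the vertices of the two-edge components. Two vertices of the same component are at distance at least $g_0-2$ in $D$, so Theorem~\ref{thm:main} applies. Every component of $M\cup\Gamma$ is a path with at most three edges. Hence $\la(G)\le k+1$.
\end{proof}

\subsection{Parameters and phases}

Let $k_0$ be a sufficiently large absolute constant. Put
\[
\kappa=10^{-4},\qquad \beta=10^{-6},\qquad k_1=k_0^{500},\qquad g_0=k_1^{20},
\]
\[
\eps(k)=k_0^{-5}k^{-0.01},\qquad n_j(k)=\eps(k)k^j+(\log k)^{2j}\quad(j=1,2).
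\]
For $k\ge k_0$, let $K=2^R$ be the power of two with $k^\kappa\le K<2k^\kappa$. Choose a prime $T$ such that
\[
\rho:=2(1-KT/k)\in[K^{-1/4},2K^{-1/4}].
\]
It exists because $[x-x^{0.525},x]$ contains a prime for all large $x$ \cite{BHP}. Put
\[
k'=k-(T-1)K=\rho k/2+K,\qquad p=\eps(k)\rho^2,\qquad \ell=\lceil(\log k)^2\rceil .
\]
The following relations are immediate:
\begin{equation}\label{eq:par}
\begin{gathered}
K\le k/T\le2K,\qquad k^{1-\kappa}\le\rho k/2\le k'\le\rho k,\qquad \eps(k)=o(\eps(k')),\\
k^{-6}\le p\le k^{-0.01},\qquad\text{and}\qquad p\ge k^{-0.021}\ \text{ if }k\ge k_1 .
\end{gathered}
\end{equation}
Here and below, asymptotic notation refers to $k\to\infty$ and is uniform in $k_0\le k$ and in the digraph.

\begin{definition}
A vertex set $X$ is \emph{$k$-sparse} in $D$ if, for $j=1,2$, every vertex has at most $n_j(k)$ vertices of $X$ at distance exactly $j$. It is \emph{negligible} if the same holds with $n_j(k')/4$ in place of $n_j(k)$.
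\end{definition}

The construction runs in phases. The set $U$ records the blocks that the last forest may no longer touch.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Require $k\ge k_0$, a digraph $D$ of girth at least $g_0$ with $\Delta(D)\le k$, a $k$-sparse union of blocks $U$.
\State Split a set $\Gamma_1$ of arcs into half-edges and compute $(T-1)K$ relaxed cycle covers with no cycle shorter than $T$. They leave a digraph $D'$ with $\Delta(D')\le k'$ (Section~\ref{sec:covers}).
\State If $k\ge k_1$, split a set $\Gamma_2$ of arcs and recolor the covers so that all loads become small (Section~\ref{sec:recolor}).
\State If $k\le k_0^{1.1}$, properly color $D'$ with $k'$ new colors.
\State Remove a set $\Gamma_3$ that contains an arc of every monochromatic cycle (Section~\ref{sec:complete}).
\State If $k>k_0^{1.1}$, enlarge $U$ and start a new phase on $D'$ with parameter $k'$.
\end{algorithmic}
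\caption{One phase of the construction.}\label{alg}
\end{algorithm}

In Sections~\ref{sec:covers} and \ref{sec:recolor}, $k$, $D$ and $U$ are as required in Algorithm~\ref{alg}.

\subsection{Probabilistic tools}

The first fact is the general Lov\'asz local lemma \cite{AS}, applied with weight $2\Pr[E]$ for each event $E$.

\begin{fact}\label{f:lll}
Consider finitely many events, each determined by at most $m$ out of a family of independent random variables. If for every variable the probabilities of the events that read it sum to at most $1/(4m)$, then with positive probability none of the events occurs.
\end{fact}

\begin{fact}[cf.\ \cite{GLSS}]\label{f:read}
Let $X$ be a sum of indicators that are functions of independent random variables, each variable being read by at most $m$ indicators. Let $\mu=\E X$ and $s\ge0$. Then $\Pr[X\ge2\mu+s]\le e^{-s/m}$ and $\Pr[X\le\mu/2]\le e^{-\mu/(8m)}$.
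\end{fact}
\begin{proof}
Finner's inequality \cite{Finner} says that $\E\prod f_i\le\prod(\E f_i^m)^{1/m}$ for nonnegative functions $f_i$ when each variable is read by at most $m$ of them. Hence $\E e^{\lambda X/m}\le\exp((e^\lambda-1)\mu/m)$. Apply Markov's inequality with $\lambda=1$ and with $\lambda=-\log2$.
\end{proof}

We also use the usual bounds of Chernoff and Hoeffding for independent summands. Up to three times in a phase we make every block \emph{active} independently with probability $p$.

\begin{fact}\label{f:active}
For a fixed vertex $v$ and $j\in\{1,2\}$, the probability that more than $n_j(k')/4$ vertices at distance $j$ from $v$ lie in active blocks is $k^{-\omega(1)}$. If $k\ge k_1$, it is at most $\exp(-k^{0.9})$.
\end{fact}
\begin{proof}
The expected number is at most $p(2k)^j\le16\eps(k)(k')^j=o(n_j(k'))$. By Fact~\ref{f:read} with $m=2$, the probability is at most $\exp(-n_j(k')/16)$.
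\end{proof}

\section{Computation of relaxed cycle covers}\label{sec:covers}

\subsection{Main ideas}

An arc $(u,v)$ consists of two \emph{half-edges}, an outgoing one at $u$ and an incoming one at $v$. A \emph{relaxed cycle cover} is a set of half-edges with exactly one outgoing and one incoming half-edge at each vertex. Given labels in $\mathbb Z_T$, the \emph{step} of an arc is the label of its head minus the label of its tail. For each nonzero step we look for the union of $K$ relaxed cycle covers made of arcs with this step.

This is a flow problem, one for each ordered pair of labels. Without half-edges it is usually infeasible, if only because the label classes differ in size. We show that the surplus of any vertex set can either be sent across its boundary or is so small that a few split arcs inside the set absorb it. Only a random set of \emph{flexible} arcs is left to the choice of the flow. This keeps the remainder $D'$ inside a random subgraph, in which $U$ stays sparse.

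\begin{lemma}\label{lem:layers}
There are a labeling $V(D)\to\mathbb Z_T$, a negligible union of blocks $A_1$, a $U$-admissible set $\Gamma_1$ with all ends in $A_1$, and a partition of the arcs of $D-\Gamma_1$ into digraphs $H_1,\dots,H_{T-1},D'$ with the following properties, where $U_1=U\cup A_1$.
\begin{enumerate}
\item[(a)] All arcs of $H_i$ have step $i$, $\Delta(H_i)\le K$, and $\Delta(D')\le k'$.
\item[(b)] For $j=1,2$, every vertex has at most $n_j(k')/4$ vertices of $U$ at distance $j$ in $D'$.
\item[(c)] Every path with $\ell$ arcs in any $H_i$ has at least $0.9\ell$ arcs that are $U_1$-free.
\item[(d)] If $k\le k_0^{1.1}$, every path with $\ell$ arcs in $D'$ has at least $\beta\ell$ arcs that are $U_1$-free.
\end{enumerate}
\end{lemma}

\subsection{Technical description}

Let $r=40/\kappa$ and $F=\rho k/T$. Then $K^{3/4}\le F\le4K^{3/4}$ and $(F/3)^r\ge k^{20}$.

We first pad $D$. At each vertex we raise the indegree and the outdegree to $k$ by adding arcs from and to new leaves. We do the same at these leaves, and so on, $4r+1$ times in total. The new arcs are called \emph{dummy}. The resulting digraph $\hat D$ has no new cycles. Its vertices within distance $4r$ of $V(D)$ have indegree and outdegree $k$, and we call them \emph{full}.

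The following choices are made independently.
\begin{itemize}
\item Every vertex of $\hat D$ gets a uniformly random label in $\mathbb Z_T$.
\item Every arc of $\hat D$ is \emph{flexible} with probability $\rho$, and \emph{rigid} otherwise.
\item Every block of $D$ is active with probability $p$. An active block nominates a uniformly random arc of $D$ that meets it, if there is one.
\end{itemize}
Let $A_1$ be the union of the active blocks. A $U$-free arc nominated by the blocks of both its ends is \emph{split}. The set $\Gamma_1$ of split arcs is $U$-admissible. An arc of $D$ is \emph{spare} if it is flexible or has step $0$.

Fix two different labels $a,b$. Let $B$ be the bipartite graph formed by the arcs of $\hat D$ from label $a$ to label $b$, and let $B^*$ consist of its flexible arcs. For a vertex $v$ labeled $a$ or $b$, let $d(v)$ and $s(v)$ be the numbers of flexible and of rigid arcs of $B$ at $v$. Put
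\[
\delta(v)=K-s(v)-d(v)/2,\qquad \varphi(v)=\delta(v)/d(v)\quad\text{if }d(v)>0 .
\]
Thus $\delta(v)$ is what $v$ lacks when rigid arcs are taken entirely and flexible arcs with weight $1/2$. For a path $P=(v_0,\dots,v_{4r})$ in $B^*$ and a vertex $z$ put
\[
\lambda(P)=\prod_{t=1}^{4r-1}\frac1{d(v_t)-1},\qquad
\Psi(z)=\sum_{P:\ v_0=z}\lambda(P)\,\varphi(v_{4r}).
\]

\begin{lemma}\label{lem:random}
With positive probability all of the following hold. The set $A_1$ is negligible. Statements (b)--(d) of Lemma~\ref{lem:layers} are true with $H_i$ replaced by all arcs of $D$ with step $i$, and with $D'$ replaced by all spare arcs. For all $a\ne b$, all full vertices $v$ and all $z\in V(D)$ with labels in $\{a,b\}$:
\begin{enumerate}
\item[(P1)] $F/2\le d(v)\le2F$, $|\delta(v)|\le K^{0.6}$, and at most $F/10$ neighbors of $v$ in $B^*$ lie in $U$;
\item[(P2)] $|\Psi(z)|\le k^3(F/3)^{-2r}$;
\item[(P3)] some path with $r$ arcs in $B^*$ starts at $z$ and ends with a dummy or split arc.
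\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:deferred}. We fix such an outcome. Let $\sigma(v)=1$ for label $a$ and $\sigma(v)=-1$ for label $b$. Let $S$ be a set of vertices of $D$ with labels in $\{a,b\}$. A half-edge of an arc of $B^*$ at a vertex of $S$ is \emph{open} if this arc is split or its other end lies outside $S$. Let $\partial(S)$ be the number of open half-edges.

\begin{lemma}\label{lem:cut}
Every such set $S$ satisfies $\bigl|\sum_{v\in S}\sigma(v)\delta(v)\bigr|\le\partial(S)/2$.
\end{lemma}
\begin{proof}
By the girth assumption, every non-backtracking walk of length $4r$ is a path. Hence the weights $\lambda(P)$ of the paths starting at $z\in S$ sum to $d(z)$, and
\[
\sum_{z\in S}\sigma(z)\bigl(\delta(z)-\Psi(z)\bigr)
=\sum_{P:\ v_0\in S}\sigma(v_0)\lambda(P)\bigl(\varphi(v_0)-\varphi(v_{4r})\bigr).
\]
Reversal preserves $\lambda(P)$, and $\sigma(v_0)=\sigma(v_{4r})$. So the paths with both ends in $S$ cancel in pairs. Every other path leaves $S$ along one of at most $\partial(S)$ arcs, at one of $4r$ positions. For a fixed arc and position, these paths have total weight at most $1$, as we see by extending the arc in both directions one vertex at a time. By (P1), $|\varphi|\le2K^{-0.15}$ at full vertices. The right-hand side is therefore at most $16rK^{-0.15}\partial(S)$ in absolute value.

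Next let $z\in S$ and consider the path given by (P3). It either leaves $S$, or stays in $S$ and ends with a split arc. In both cases $z$ is within distance $r-1$, in $B^*$, of a vertex with an open half-edge. Hence $|S|\le(2F)^r\partial(S)$, and (P2) gives
\[
\sum_{z\in S}|\Psi(z)|\le6^rk^3(F/3)^{-r}\partial(S)\le6^rk^{-17}\partial(S).
\]
The two bounds add up to at most $\partial(S)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
For each pair $a\ne b$ we select half-edges of $B$ so that every vertex of $D$ labeled $a$ or $b$ gets exactly $K$ of them. All half-edges of rigid arcs are selected. A flexible arc that is neither split nor dummy gets one variable $x\in[0,1]$, common to both its halves. For a flexible arc that is split or dummy, each half-edge at a vertex of $D$ gets a variable of its own. The variables at $v$ must sum to $K-s(v)$.

After substituting $x=1/2+y$, we need $|y|\le1/2$ and $\sum y=\delta(v)$ at each $v$. Add a ground vertex and regard each half-edge with its own variable as an edge to the ground. The conditions then describe a flow with net outflow $\sigma(v)\delta(v)$ at $v$, balanced at the ground, in which every edge carries at most $1/2$ in either direction. By the max-flow min-cut theorem, such a flow exists if for every set $S$ not containing the ground the absolute value of its prescribed outflow is at most its cut capacity $\partial(S)/2$. This is Lemma~\ref{lem:cut}. The system in the variables $x$ is totally unimodular and has integer right-hand sides, so it also has a $0/1$ solution. We select accordingly.

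An arc of $D-\Gamma_1$ has either both or neither of its halves selected. Let $H_i$ consist of the selected arcs of $D-\Gamma_1$ with step $i$, and let $D'$ consist of the unselected ones. Of the $k$ outgoing half-edges at a vertex exactly $(T-1)K$ are selected, and likewise for the incoming ones. This gives (a). All arcs of $D'$ are spare, so (b)--(d) follow from Lemma~\ref{lem:random}.
\end{proof}

\section{Recoloring via alternating paths}\label{sec:recolor}

In this section $k\ge k_1$. Different digraphs $H_i$ are colored with disjoint sets of colors.

\begin{lemma}\label{lem:recolor}
There are a negligible union of blocks $A_2$, a $U_1$-admissible set $\Gamma_2$ with all ends in $A_2$, and proper $K$-colorings of the digraphs $H_i-\Gamma_2$ such that
\begin{enumerate}
\item[(i)] at least half of the arcs of every monochromatic cycle are $(U_1\cup A_2)$-free;
\item[(ii)] the total load of every vertex is at most $p^3$.
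\end{enumerate}
\end{lemma}

\subsection{The procedure}

Let
\[
h=20/\kappa+1,\qquad W=\lceil k^{0.07}\rceil,\qquad L=2\lceil k^{0.15}\rceil .
\]
For $t\in\mathbb Z_T$, \emph{layer} $t$ of $H_i$ is the bipartite graph of its arcs from label $ti$ to label $(t+1)i$. A directed path of $H_i$ visits the layers in cyclic order, so the length of every directed cycle is a multiple of $T$. Layers $1,\dots,h$ form the \emph{window} of $H_i$. Since $T$ is prime, a vertex meets the windows of at most $h+1$ digraphs $H_i$. So a block meets at most $2(h+1)$ windows and at most $4(h+1)K$ window arcs.

We start with any proper coloring of each $H_i$ and identify its $K$ colors with the strings in $\{0,1\}^R$. Independently, each block is active with probability $p$. An active block chooses a uniformly random round in $\{1,\dots,R\}$ and nominates for this round a uniformly random window arc that meets it, if there is one. Let $A_2$ be the union of the active blocks. Each window arc also gets one independent fair coin per round. In round $j=1,\dots,R$ we do the following in every layer of every window.
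\begin{enumerate}
\item Every $U_1$-free arc nominated for round $j$ by the blocks of both its ends is split. It is removed from the layer and added to $\Gamma_2$.
\item For each pair of colors that differ exactly in bit $j$, the arcs with these two colors form alternating paths and cycles. We call them the \emph{chains} of round $j$. A chain is \emph{short} if it has at most $L$ arcs. On each short chain the two colors are interchanged if the coin of its first arc, in a fixed order of the arcs, shows heads. Long chains are left unchanged.
\end{enumerate}
The colorings remain proper and $\Gamma_2$ is $U_1$-admissible. Colors outside the windows never change.

\subsection{Analysis}

\begin{claim}\label{c:long}
The probability that a given window arc $f$ lies in a long chain in a given round $j$ is at most $\exp(-k^{0.09})$.
\end{claim}
\begin{proof}
The layer of $f$ contains at most $2K^{L/2}$ paths with $L/2$ arcs whose first arc is $f$. The probability that one of them has at least $L/40$ vertices in $A_2$ is at most
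\[
2K^{L/2}\,2^{L/2+1}\,p^{L/80}\le2^{-L/2},
\]
because $Kp^{1/40}=o(1)$.

Now reveal the coins of the rounds before $j$, and reveal which blocks are active for these rounds, with their nominations. The choices of the other blocks remain independent. If $f$ lies in a long chain of round $j$, then one of at most two paths with $L/2$ arcs, which start with $f$ and are now determined, has no arc split in round $j$.

Consider such a path with fewer than $L/40$ vertices in revealed active blocks. By Lemma~\ref{lem:layers}(c), at least $0.4L$ of its arcs are $U_1$-free. At least $L/3$ of these meet no revealed active block. Each of them is split in round $j$ with conditional probability at least
\[
\Bigl(\frac{p}{4(h+1)KR}\Bigr)^2\ge k^{-0.05}.
\]
A block meets at most four arcs of the path. By Fact~\ref{f:read}, the probability that no arc is split is at most $\exp(-k^{-0.05}L/96)$. The claim follows.
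\end{proof}

\begin{claim}\label{c:return}
For given $v$ and $i$, the probability that in the end $v$ lies on a monochromatic cycle of $H_i-\Gamma_2$ with at most $WT$ arcs is at most $k^{-6}$.
\end{claim}
\begin{proof}
Fix a color $\alpha$. Let $\Omega$ be the set of directed paths and cycles of $H_i$ that start at $v$, have at most $WT$ arcs, and have color $\alpha$ outside the window. Then $|\Omega|\le WTK^{hW}\le\exp(k^{0.08})$. By Claim~\ref{c:long}, with probability $1-k^{-\omega(1)}$ no arc of a member of $\Omega$ ever lies in a long chain.

Call a set of window arcs \emph{clean} if in every round its arcs lie in pairwise different short chains. Bit $j$ of a color can change only in round $j$, and different chains use different coins. Revealing the rounds in order, we obtain for every fixed set $Y$ of window arcs
\begin{equation}\label{eq:clean}
\Pr[\,Y\text{ is clean and all its arcs end up with color }\alpha\,]\le2^{-R|Y|}=K^{-|Y|}.
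\end{equation}
This bound remains true if we condition on the choices of all blocks and on the coins of a layer disjoint from $Y$. A member of $\Omega$ is called clean if its set of window arcs is clean.

We compare with an \emph{ideal walk} from $v$. In a window layer it takes each outgoing arc with probability $1/K$ and stops with the remaining probability. In any other layer it takes the arc of color $\alpha$, and stops if there is none. By the girth assumption, at most one directed path with $(h-1)/2$ arcs joins any two vertices. So after $(h-1)/2$ consecutive window layers the walk is at any given vertex with probability at most
\begin{equation}\label{eq:spread}
K^{-(h-1)/2}\le k^{-10},
\end{equation}
whatever it did before. Later moves preserve this bound, because the probabilities of the arcs entering a vertex sum to at most $1$.

Suppose that some cycle $(f_1,f_2,\dots)\in\Omega$ ends up with color $\alpha$ and none of its arcs ever lies in a long chain. There are two cases.

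\emph{The cycle is clean.} By \eqref{eq:clean}, the probability of this case is at most the sum over $w=1,\dots,W$ of the probability that the ideal walk is at $v$ after $wT$ moves. Any $T$ consecutive moves contain $(h-1)/2$ consecutive window layers, so this sum is at most $Wk^{-10}$.

\emph{The cycle is not clean.} Let $m$ be least such that $(f_1,\dots,f_m)$ is not clean. In some round $f_m$ shares a chain with an earlier arc. Both arcs lie in the same window layer $t$, which is determined by $m$, and so $m>T$. The path $(f_1,\dots,f_{m-1})$ is clean and has color $\alpha$. It ends in the set $X$ of vertices of those short chains, of any round, that contain one of $f_{m-T},f_{m-2T},\dots$. We have $|X|\le WR(L+1)$.

Fix $m$, and condition on the choices of all blocks and on the coins of layer $t$. This determines the entire history of that layer. Modify the ideal walk so that in layer $t$ it follows the final color $\alpha$. By \eqref{eq:clean}, applied to the window arcs outside layer $t$, the conditional probability that a path as above exists is at most the probability that the modified walk is in $X$ after $m-1$ moves. The set $X$ is determined by the first $m-T$ moves. The next $T-1$ moves pass through the layers $t+1,\dots,h$ and later through the layers $1,\dots,t-1$. One of these two runs has length at least $(h-1)/2$. By \eqref{eq:spread}, the probability is at most $WR(L+1)k^{-10}$.

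Summing over $m\le WT$, adding the other cases, and summing over the $K$ colors gives at most $k^{-6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recolor}]
We avoid three kinds of events.
\begin{enumerate}
\item For a vertex $v$, the event of Claim~\ref{c:return} occurs for more than $\sqrt k$ indices $i$. A coin is read for one index and a block for at most $2(h+1)$ indices. By Fact~\ref{f:read}, the probability is $\exp(-\Omega(\sqrt k))$.
\item The events of Fact~\ref{f:active}. Each has probability at most $\exp(-k^{0.9})$.
\item A given directed path with $T$ vertices in some $H_i$ has at least $T/20$ vertices in $A_2$. The events of this kind that read a given block have total probability at most $2T^2K^T2^Tp^{T/40}\le2^{-T}$.
\end{enumerate}
The state of a window arc after a round is determined by the previous states, the coins and the nominations within distance $L+2$ of it in its layer. So its final state is determined by the variables within distance $R(L+2)$ in a graph of maximum degree $K$. An event of the first kind is determined by the final states of the arcs on members of the sets $\Omega$ for $v$, over all $i$ and $\alpha$. Hence it reads at most $\exp(k^{0.2})$ variables, and so does every other event. Following the same paths backwards shows that each variable is read by at most $\exp(k^{0.2})$ events of the first two kinds. Thus Fact~\ref{f:lll} applies, and we fix an outcome in which no event occurs.

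The set $A_2$ is then negligible. A monochromatic cycle $C$ has at least $0.8|C|$ arcs that are $U_1$-free, by Lemma~\ref{lem:layers}(c), and it has fewer than $|C|/20$ vertices in $A_2$. This gives (i). A vertex lies on at most $k$ monochromatic cycles. All of them have at least $T$ arcs, and at most $K\sqrt k$ of them have at most $WT$ arcs. By \eqref{eq:par}, its load is at most
\[
\frac{k}{WT}+\frac{K\sqrt k}{T}\le k^{-0.063}\le p^3. \qedhere
\]
\end{proof}

\section{Completing the path-coloring}\label{sec:complete}

The last step of a phase is Alon's choice of a matching that meets all cycles \cite{Alon}. We also need the ends of this matching to be negligible.

\begin{lemma}\label{lem:break}
Let $k\ge k_0$ and $\Delta(D)\le k$, and let $X$ be a union of blocks. Suppose that a subdigraph of $D$ is properly colored, every load is at most $p^3$, and every monochromatic cycle $C$ has at least $\beta|C|/2$ arcs that are $X$-free. Then there are a negligible union of blocks $A_3$ and an $X$-admissible set $\Gamma_3$, with all ends in $A_3$, that contains an arc of every monochromatic cycle.
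\end{lemma}
\begin{proof}
Every monochromatic cycle has length at least $p^{-3}$. So we can partition its $X$-free arcs into groups of size between $q$ and $2q$, where $q=\lfloor\beta p^{-3}/2\rfloor$. Make each block active with probability $p$ and let $A_3$ be the union of the active blocks. Call an $X$-free arc a \emph{candidate} if both its ends lie in $A_3$.

By Fact~\ref{f:read} with $m=4$, the probability that less than a $p^2/2$ fraction of a group are candidates is at most $\exp(-p^2q/32)=k^{-\omega(1)}$. Each of these events and of the events of Fact~\ref{f:active} reads $k^{O(1)}$ blocks, and each block is read by $k^{O(1)}$ of them. By Fact~\ref{f:lll}, we may fix a negligible $A_3$ for which every cycle $C$ has at least $\beta p^2|C|/4$ candidates.

Now let each cycle independently pick a uniformly random candidate. A cycle $C$ through $v$ picks an arc at $v$ with probability at most $8/(\beta p^2|C|)$. By the bound on loads, the expected number of picks that meet a given block is at most $16p/\beta$. For each pair of cycles consider the event that their picks meet a common block. The events that involve a given cycle have total probability at most $32p/\beta\le1/8$. By Fact~\ref{f:lll} with $m=2$, all of them can be avoided. The picks then form $\Gamma_3$.
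\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k<k_0$, and take any proper $k$-coloring of $D$. At least $3/5$ of the arcs of each cycle are $U$-free, and all loads are at most $k_0/g_0\le k_0^{-19}$. Lemma~\ref{lem:break}, applied with $X=U$ and with the parameters belonging to $k_0$, gives $\Gamma$.

For $k\ge k_0$ the set $U$ is $k$-sparse. We show by induction on $k$ that the conclusion holds for every $k$-sparse union of blocks $U$. Apply Lemma~\ref{lem:layers}, and then proceed as follows.
\begin{itemize}
\item If $k\ge k_1$, apply Lemma~\ref{lem:recolor}.
\item If $k<k_1$, put $A_2=\emptyset$ and $\Gamma_2=\emptyset$, and take arbitrary proper $K$-colorings of the $H_i$ with disjoint sets of colors. If moreover $k\le k_0^{1.1}$, also color $D'$ properly with $k'$ new colors. Every monochromatic cycle $C$ has length at least $g_0\ge k^{20}$, so all loads are at most $k^{-19}\le p^3$. By Lemma~\ref{lem:layers}(c) and (d), at least $\beta|C|/2$ arcs of $C$ are $U_1$-free.
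\end{itemize}
In both cases Lemma~\ref{lem:break} applies with $X=U_1\cup A_2$ and gives $A_3$ and $\Gamma_3$. The set $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is $U$-admissible, and its removal leaves no monochromatic cycle. If $k\le k_0^{1.1}$, all other arcs are colored, with $(T-1)K+k'=k$ colors, and we are done.

If $k>k_0^{1.1}$, then $k_0\le k'<k$. The set $U'=U\cup A_1\cup A_2\cup A_3$ is $k'$-sparse in $D'$. This follows from Lemma~\ref{lem:layers}(b) and the negligibility of $A_1,A_2,A_3$, since vertices at distance $j\le2$ in $D'$ are at distance $j$ in $D$. By induction there is a $U'$-admissible set $\Gamma'$ such that $D'-\Gamma'$ has a path-$k'$-coloring, for which we use new colors. The set $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3\cup\Gamma'$ is $U$-admissible, and $D-\Gamma$ is path-$k$-colored.
\end{proof}

\section{Deferred proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
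Let $Z$ be a maximal set of vertices at pairwise distance at least $9$. Let $Y$ be the set of vertices of degree $\Delta$ outside $Z$. By a standard form of Tutte's theorem \cite{LPl}, some matching covers $Y$ if for every vertex set $X$ at most $|X|$ odd components of $G-X$ are contained in $Y$. It therefore suffices to show that at least $\Delta$ edges leave every nonempty set $Q\subseteq Y$.

Suppose that fewer edges leave $Q$, and let $v\in Q$. The ball of radius $18$ around $v$ is a tree with $\Delta$ branches. One branch contains no edge leaving $Q$, so all its vertices lie in $Q$ and have degree $\Delta$. Take a vertex at depth $9$ in this branch. All vertices within distance $8$ of it lie in the branch, and hence outside $Z$. This contradicts the maximality of $Z$.

Take a matching that covers $Y$, and add one edge at each uncovered vertex of $Z$ of degree $\Delta$. Since the vertices of $Z$ are far apart, all components are paths with one or two edges. Each two-edge component contains a vertex of $Z$, so any two of them are at distance at least $9-4=5$.
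\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We use two types of bad events. A \emph{local} event has a center, is determined by the choices within distance $4r+1$ of it, and has probability $k^{-\omega(1)}$. There will be $k^{O(1)}$ local events with each center. A \emph{path} event is determined by the choices for the vertices, arcs and blocks of one path with $\ell$ arcs. The path events whose path contains a given vertex will have total probability $k^{-\omega(1)}$. Fact~\ref{f:lll} then applies with $m=k^{O(1)}$. It remains to list the events.

\medskip\noindent\emph{The set $A_1$ and statement (b).}
The events of Fact~\ref{f:active} are local. The steps of the arcs of a tree are independent and uniform. Hence the arcs of a tree are spare independently, each with probability at most $\rho+1/T\le2\rho$. The number of vertices of $U$ joined to a given vertex by a path of $j$ spare arcs has mean at most $(2\rho)^jn_j(k)=o(n_j(k'))$. Each arc lies on at most one of these paths if $j=1$, and on at most $n_1(k)$ of them if $j=2$. By Fact~\ref{f:read}, the number exceeds $n_j(k')/4$ with probability at most $\exp(-n_1(k')/8)$ and $\exp(-n_2(k')/(8n_1(k)))$, respectively. Both bounds are $\exp(-\Omega(\log^2k))$.

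\medskip\noindent\emph{Property (P1).}
Given the label of a full vertex $v$, the quantity $s(v)+d(v)/2$ is a sum of $k$ independent variables in $[0,1]$. Its mean is $(k/T)(1-\rho/2)=K$, so
\begin{equation}\label{eq:zero}
\E\,\delta(v)=0 .
\end{equation}
The mean of $d(v)$ is $F$. The mean number of neighbors of $v$ in $B^*$ that lie in $U$ is at most $Fn_1(k)/k=o(F)$. By Chernoff's bounds, (P1) fails at $v$ with probability $\exp(-\Omega(K^{0.2}))$.

\medskip\noindent\emph{Property (P2).}
The bad event is that (P1) holds within distance $4r-1$ of $z$ in $B^*$, but (P2) fails at $z$. Reveal the labels and the types of the arcs in the ball of radius $4r$ around $z$ in $\hat D$. This decides the first condition, and we assume that it holds. Then $\Psi(z)/d(z)$ is a weighted average of $\varphi(v)$ over the vertices $v$ at distance $4r$ from $z$ in $B^*$. Its weights are already known and are at most $(F/3)^{-4r}$. The ball of radius $4r+1$ is a tree, so these values $\varphi(v)$ are independent. They lie in $[-k,k]$.

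For each such $v$, one of the $k$ relevant arcs is known to lie in $B^*$ and nothing is known about the others. This biases the original distribution of $(s(v),d(v))$ by the factor $d(v)/F$. In terms of the original distribution, and using \eqref{eq:zero}, the conditional mean of $\varphi(v)$ is therefore
\[
\frac{\E[\delta(v)\mathbf 1_{d(v)>0}]}{F}=-\frac{\E[\delta(v)\mathbf 1_{d(v)=0}]}{F}.
\]
Its absolute value is at most $ke^{-F}\le k^2(F/3)^{-2r}$. By Hoeffding's inequality, the weighted average deviates from its mean by more than $k^2(F/3)^{-2r}$ with probability at most $2\exp(-k^2/2)$. Otherwise $|\Psi(z)|\le4Fk^2(F/3)^{-2r}$, which implies (P2).

\medskip\noindent\emph{Property (P3).}
The bad event is that (P1) holds within distance $r$ of $z$ in $B^*$, but (P3) fails at $z$. Reveal all labels and types of arcs, and assume the first condition. Since $F/2-1-F/10\ge F/3$, at least $(F/3)^r\ge k^{20}$ paths with $r$ arcs in $B^*$ start at $z$ and avoid $U$ afterwards. Their last arcs are distinct and $U$-free. If one of them is dummy, (P3) holds. Otherwise each is split with probability at least $(p/(4k))^2\ge k^{-15}$, and each block meets at most $4k$ of them. By Fact~\ref{f:read}, the probability that none is split is at most $\exp(-k^4/32)$.

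\medskip\noindent\emph{Statement (c).}
For each path with $\ell$ arcs in $D$ and each $i\ne0$, consider the event that all its arcs have step $i$ and more than $\ell/20$ of its vertices lie in $U_1$. If no such event occurs, (c) holds.

Give weight $1$ to the vertices of $U$ and weight $\sqrt p$ to all others. Blocks have size at most two, so the probability that given distinct vertices all lie in $U_1$ is at most the product of their weights. To sum over the paths through a vertex $x$, choose $i$, the position of $x$, and the set $J$ of positions whose vertices lie in $U_1$. Then grow the path from $x$ in both directions. A new position outside $J$ offers at most $2k$ vertices. A new position in $J$ offers vertices of total weight at most $n_1(k)+2k\sqrt p\le2k\cdot k^{-0.005}$. The steps are all equal to $i$ with probability $T^{-\ell}$, independently of $A_1$. The total probability is thus at most
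\[
T(\ell+1)2^{\ell+1}(2k/T)^\ell\,k^{-0.005(\ell/20-1)}=k^{-\omega(1)},
\]
because $2k/T\le8k^\kappa$ and $\kappa<0.005/20$.

\medskip\noindent\emph{Statement (d).}
Here $k\le k_0^{1.1}$, so $p\le\eps(k)\le k^{-4.5}$. For $j=1,2$, the vertices at distance $j$ from any vertex therefore have total weight at most
\[
n_j(k)+(2k)^j\sqrt p\le(2\log^2k)^j .
\]
For each path with $\ell$ arcs in $D$, consider the event that all its arcs are spare and fewer than $\beta\ell$ of them are $U_1$-free. Choose the position of $x$ and the set $J$ as before. Now fewer than $\beta\ell$ pairs of consecutive positions lie outside $J$.

Grow the path from $x$ as follows. If the next position is in $J$, add one vertex, with total weight at most $2\log^2k$. If it is not in $J$ but the one after it is, add two vertices at once, with total weight at most $(2\log^2k)^2$. Otherwise add one of at most $2k$ vertices. The last case occurs at most $\beta\ell+2$ times. All arcs are spare with probability at most $(2\rho)^\ell$. The total probability is thus at most
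\[
(\ell+1)2^{\ell+1}(4\rho\log^2k)^\ell(2k)^{\beta\ell+2}=k^{-\omega(1)},
\]
because $\rho\le2k^{-\kappa/4}$ and $\beta<\kappa/4$.
\end{proof}

\end{document}
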